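\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Qb}{\overline Q}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\hh}{\widetilde h}
\newcommand{\HH}{\widetilde H}
\newcommand{\Rh}{\widehat R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The Lognormal Limit of Particle Normalizing Constants without Uniform Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'erard, Del Moral and Doucet showed that the particle estimate of a Feynman-Kac normalizing constant is asymptotically lognormal when the number of particles is proportional to the time horizon. They assumed potentials bounded above and below and a uniform exponential contraction, and conjectured that the weaker stability conditions of Whiteley and of Douc, Moulines and Olsson would suffice. We prove the lognormal limit under two conditions on the limiting semigroup: a uniform square integrability, and a loss of memory in time average with no prescribed rate. We then settle the conjecture. It is true under Whiteley's conditions. Under those of Douc, Moulines and Olsson it is false in general, and becomes true when one second moment is finite. For correctly specified hidden Markov models satisfying the latter conditions, the limit is lognormal if the mean $\chi^2$ divergence of the smoother from the predictor is finite, and the estimate divided by the true likelihood tends to zero otherwise.

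\emph{Mathematics Subject Classification}: 65C35, 60F05, 47D08, 62M20.
\end{abstract}

\section{Introduction}

\subsection{Feynman-Kac models and particle schemes}

Let $(X_p)_{p\ge0}$ be a Markov chain with initial law $\eta_0$ and transitions $(M_p)_{p\ge1}$ on a space $(E,\mathcal E)$, with $\mathcal E$ countably generated. Let $G_p:E\to(0,\infty)$ be measurable potentials. For $p\le q$, set
\[
Q_{p,q}(f)(x):=\E\Big(f(X_q)\prod_{p\le j<q}G_j(X_j)\,\Big|\,X_p=x\Big),\qquad
\gamma_p:=\eta_0Q_{0,p},\qquad \eta_p:=\frac{\gamma_p}{\gamma_p(1)} .
\]
The potentials may be unbounded, provided that $\gamma_p(1)<\infty$. With $\Phi_{p,q}(\mu):=\mu Q_{p,q}/\mu Q_{p,q}(1)$ and $\Phi_p:=\Phi_{p-1,p}$, we have $\eta_p=\Phi_p(\eta_{p-1})$. In filtering, $\eta_p$ is the predictor of the hidden state and $\gamma_n(1)$ is the likelihood of $n$ observations.

A mean field scheme is specified by Markov kernels $K_{p,\mu}$ with $\mu K_{p,\mu}=\Phi_p(\mu)$. The particles $\xi_0^1,\dots,\xi_0^N$ are independent with law $\eta_0$. Given the past, the $\xi_p^i$ are independent with laws $K_{p,\eta^N_{p-1}}(\xi^i_{p-1},\cdot)$, where $\eta_p^N:=N^{-1}\sum_i\delta_{\xi_p^i}$. The choice $K_{p,\mu}(x,\cdot)=\Phi_p(\mu)$ is the \emph{multinomial scheme}, or bootstrap filter. We put $K_{0,\mu}(x,\cdot)=\Phi_0(\mu)=\eta_0$ and $\eta_{-1}=\eta_{-1}^N=\eta_0$. The ratio of the particle estimate of $\gamma_n(1)$ to its true value is
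\[
Z_n:=\overline\gamma_n^N(1)=\prod_{0\le p<n}\eta_p^N(\overline G_p),\qquad \overline G_p:=G_p/\eta_p(G_p).
\]

Pitt et al.\ \cite{Pitt} conjectured that $Z_n$ is asymptotically lognormal when $N$ is proportional to $n$, and used this to tune particle Markov chain Monte Carlo. B\'erard, Del Moral and Doucet \cite[Theorem 1.1]{BDD} proved it when $\sup G_p/\inf G_p$ is bounded in $p$ and $\Phi_{p,q}$ forgets its argument exponentially fast, uniformly over all arguments. These hypotheses exclude linear Gaussian and stochastic volatility models. In \cite[Remark 1.3]{BDD} they conjectured that the stability conditions of \cite{Wh} and \cite{DMO} would be enough.

Several other stability results are known on non-compact spaces. Whiteley \cite{Wh} bounds the variance of $Z_n$ under a multiplicative drift condition. Douc, Moulines and Olsson \cite{DMO} prove that the asymptotic variances of $\eta_p^N$ are tight under local Doeblin conditions. Lindsten, Douc and Moulines \cite{LDM} show that the particle Gibbs sampler does not degenerate when $N$ grows superlinearly in $n$, under moment conditions. Van Handel \cite{vH} proves consistency of particle filters in time average, and Del Moral and Gerber \cite{DG} give high-probability bounds for $\eta_p^N-\eta_p$ along whole trajectories. These results do not give the limit law of $Z_n$, for which \cite{BDD} is, to our knowledge, still the most general reference.

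\subsection{Statement of the main result}

Let $\Qb_{p,q}:=Q_{p,q}/\eta_pQ_{p,q}(1)$, so that $\eta_p\Qb_{p,q}=\eta_q$. For a horizon $n$ and $0\le p\le q\le n$, define
\[
h_{p,q}:=\Qb_{p,q}(1),\qquad h_p:=h_{p,n},\qquad H_p:=\max_{p\le q\le n}h_{p,q}\ge1,
\]
\[
\omega_{p,q}:=\sup\big\{\eta_p(|\Qb_{p,q}(g)|):\ \|g\|\le1,\ \eta_q(g)=0\big\}\le1 .
\]
The coefficient $\omega_{p,q}$ measures how much the flow at time $q$ remembers of a typical state at time $p$. Our two conditions on the model are
\begin{gather}
\lim_{L\to\infty}\limsup_{n\to\infty}\frac1n\sum_{0\le p\le n}\eta_p\big(H_p^2\one_{H_p>L}\big)=0,\tag{U}\label{U}\\
\lim_{n\to\infty}\frac1{n^2}\sum_{0\le p<q\le n}\omega_{p,q}=0.\tag{F}\label{F}
\end{gather}
For the scheme, we ask for a constant $\kappa$ with the following property. For each $p$ and each $f$ with $\|f\|\le1$, there is a function $f^\sharp$ with $\|f^\sharp\|\le1$ such that, for all finitely supported $\mu$,
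\begin{equation}
\|K_{p,\mu}(f)-K_{p,\eta_{p-1}}(f)\|\le\kappa\,|(\mu-\eta_{p-1})(f^\sharp)|+\kappa\,|(\Phi_p(\mu)-\eta_p)(f)|.\tag{K}\label{K}
\end{equation}
The multinomial scheme always satisfies \eqref{K}. Finally, as in \cite{BDD}, let
\[
\Var_{p,\mu}(f):=\mu\big[K_{p,\mu}(f^2)-K_{p,\mu}(f)^2\big],\qquad v_n:=\sum_{0\le p<n}\Var_{p,\eta_{p-1}}(h_p).
\]
For the multinomial scheme, $v_n=\sum_{p<n}(\eta_p(h_p^2)-1)$.

\begin{theo}\label{main}
Assume \eqref{U}, \eqref{F} and \eqref{K}. Let $N$ depend on $n$ in such a way that $n/N$ is bounded and $v_n/N\to s^2\in[0,\infty)$. Then
\begin{equation}\label{limit}
\log Z_n\xrightarrow[n\to\infty]{d}\mathcal N\big(-\tfrac12s^2,\,s^2\big).
\end{equation}
The model and the scheme may depend on $n$, provided that $\kappa$ does not.
\end{theo}

\begin{rem}
If $n/N\to\alpha$ and $v_n/n\to\sigma^2$, then $s^2=\alpha\sigma^2$. Under the hypotheses of \cite{BDD}, the $H_p$ are uniformly bounded and $\omega_{p,q}$ decays exponentially in $q-p$. Their theorem is therefore a special case; see Sections \ref{sec-cov} and \ref{sec-drift}.
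\end{rem}

\begin{rem}
Section \ref{sec-counter} shows that \eqref{F} cannot be dropped, and that $H_p$ cannot be replaced by $h_p$ in \eqref{U}.
\end{rem}

\begin{rem}
Both $Z_n$ and its limit have mean one, so $(Z_n)$ is uniformly integrable. Under the size-biased law $Z_n\cdot\PP$, which is the equilibrium law of a pseudo-marginal chain, $\log Z_n$ therefore converges to $\mathcal N(s^2/2,s^2)$.
\end{rem}

\subsection{Some illustrations}

\subsubsection{Models with a multiplicative drift}

Write $Q_p:=Q_{p-1,p}$. Whiteley's conditions \cite{Wh} are as follows. The space $E$ is Polish and $\sup_p\|G_p\|<\infty$. There are an unbounded function $V\ge1$ with $\eta_0(e^V)<\infty$ and constants $\delta>0$, $d_*\ge1$ such that, for every $d\ge d_*$ and every $p$, with $C_d:=\{V\le d\}$,
\begin{equation}\label{drift}
\begin{gathered}
Q_p(e^V)\le e^{(1-\delta)V+b_d\one_{C_d}},\qquad Q_p(x,C_d)>0\quad(x\in E),\\
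\varepsilon_d^-\,\nu_d(\cdot\cap C_d)\le Q_p(x,\cdot\cap C_d)\le\varepsilon_d^+\,\nu_d(\cdot\cap C_d)\quad(x\in C_d).
\end{gathered}
\end{equation}
Here $b_d$ and $\varepsilon_d^\pm$ are positive and finite, and $\nu_d$ is a probability measure with $\nu_d(e^V)<\infty$ and $\nu_d(C_{d_*})>0$.

\begin{cor}\label{cor-drift}
Under these conditions, \eqref{U} and \eqref{F} hold. If also \eqref{K} holds, $n/N\to\alpha<\infty$ and $v_n/n\to\sigma^2$, then \eqref{limit} holds with $s^2=\alpha\sigma^2$.
\end{cor}

\subsubsection{Non-linear filtering}\label{sec-filter}

Let $Y=(Y_p)_{p\in\mathbb Z}$ be a stationary sequence, with shift $\theta$. Take $M_p=M$ and $G_p=g(\cdot,Y_p)$ for a jointly measurable $g>0$, and use the multinomial scheme. Fix $r\ge1$ such that $\theta^r$ is ergodic. The kernel $T_j:=Q_{jr,(j+1)r}$ is a function of the $j$-th block of $r$ observations. The local Doeblin conditions of \cite{DoM,DMO} read as follows, the suprema and infima over states being assumed measurable.

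\begin{itemize}
\item[(D1)] $\E\log^+\|G_0\|<\infty$, and there is a nonempty set $\mathsf D\in\mathcal E$ such that $d_j:=\inf_{x\in\mathsf D}T_j(x,\mathsf D)$ satisfies $\E\log^-d_0<\infty$.
\item[(D2)] There is a set of \emph{good} blocks, of probability greater than $2/3$, with the following property. For each $\varepsilon\in(0,1)$ there are $\mathsf C\in\mathcal E$ and $\tau\in(0,1)$ such that, whenever block $0$ is good,
\[
T_0(1)(x)\le\varepsilon\|T_0(1)\|\quad(x\notin\mathsf C),\qquad
\tau\varphi(x)\nu\le T_0(x,\cdot\cap\mathsf C)\le\varphi(x)\nu\quad(x\in\mathsf C).
\]
The positive function $\varphi$ and the probability measure $\nu$ may depend on the block.
\end{itemize}

Under these conditions there is a unique stationary flow, that is, a sequence of random probability measures $\pi_p=\pi_0\circ\theta^p$ with $\pi_p=\Phi_p(\pi_{p-1})$ (Proposition \ref{stab}). Put
\[
\Qt_{p,q}:=\frac{Q_{p,q}}{\pi_pQ_{p,q}(1)},\qquad \hh_{p,q}:=\Qt_{p,q}(1),\qquad \hh_p:=\lim_{q\to\infty}\hh_{p,q},\qquad \HH_p:=\sup_{q\ge p}\hh_{p,q},
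\]
where the limit exists uniformly by the same proposition, and let
\[
\sigma^2:=\E\,\pi_0(\hh_0^2)-1\in[0,\infty].
\]
We call the model \emph{correctly specified} if $E$ is Polish and $Y$ is the observation process of a stationary hidden Markov model with transition $M$ and observation density $g$. In that case $\pi_0=\mathrm{Law}(X_0\,|\,Y_p,\,p<0)$, and $\hh_0$ is the density of $\mathrm{Law}(X_0\,|\,Y)$ with respect to $\pi_0$. Thus $\sigma^2$ is the mean $\chi^2$ divergence of the smoother from the predictor.

\begin{theo}\label{env}
Assume (D1) and (D2), and let $n/N\to\alpha\in(0,\infty)$. For almost every $Y$ and every initial law $\eta_0$, the following hold conditionally on $Y$.
\begin{itemize}
\item[(a)] If $\E\,\pi_0(\HH_0^2)<\infty$, then \eqref{limit} holds with $s^2=\alpha\sigma^2$.
\item[(b)] If $\sigma^2=\infty$, then $Z_n\to0$ in probability.
\item[(c)] If the model is correctly specified, then $\E\,\pi_0(\HH_0^2)\le4(1+\sigma^2)$. Hence $Z_n$ has a lognormal limit if and only if $\sigma^2<\infty$.
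\end{itemize}
\end{theo}

For misspecified models, which \cite{DMO} allows, the moment condition in (a) cannot be removed. Proposition \ref{counter} gives a model satisfying (D1) and (D2) for which $v_n/n\to\sigma^2\in(0,\infty)$ and yet $Z_n\to0$.

As an example, take a stationary, correctly specified linear Gaussian model, with nondegenerate noises and an injective observation matrix. Conditions (D1) and (D2) hold with $r=1$, taking $\mathsf D$ to be the unit ball, and $\mathsf C$ and the set of good blocks to be large balls. Let $P$ and $P'$ be the covariance matrices of the stationary predictor and smoother. Choose coordinates in which $P$ is the identity and $P'$ is diagonal. Given the past, the smoothing mean is Gaussian with covariance $P-P'$, and a Gaussian integration shows that coordinate $i$ contributes a factor $1/P'_{ii}$ to $\E\,\pi_0(\hh_0^2)$. Thus \eqref{limit} holds with
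\[
s^2=\alpha\Big(\frac{\det P}{\det P'}-1\Big).
\]

\subsection{Notations and conventions}

We write $\|f\|$ for the supremum norm and $\|\mu\|_{\rm tv}:=\sup_{\|f\|\le1}|\mu(f)|$. All test functions are measurable. The symbol $o_P(1)$ denotes a term that tends to zero in probability as $n\to\infty$. Sums and maxima over $p$ run from $0$ to $n$ unless another range is shown. The value of a constant $c$ or $C$ may change from line to line.

\subsection{Organization of the paper}

Section \ref{sec-cov} deals with the local variances. Section \ref{sec-semi} verifies \eqref{U} and \eqref{F} in the examples above. Theorem \ref{main} is proved in Section \ref{sec-fluct}, which uses Section \ref{sec-semi} only in its last subsection. The counterexamples are in Section \ref{sec-counter}.

The proof in \cite{BDD} expands $\log Z_n$ using time-uniform moment bounds on $\eta_p^N-\eta_p$, which are not available here. We work instead with the positive martingale that underlies the unbiasedness of $Z_n$ \cite[Proposition 7.4.1]{DM}. We discard the ancestral lines along which $\sum_pH_p$ exceeds a fixed multiple of $N$, and bound the second moment of what remains. Truncated second moments of this kind are familiar from the theory of branching processes.

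\section{Regularity of the local variances}\label{sec-cov}

Condition \eqref{K} holds with $\kappa=1$ for the multinomial scheme. When $G_{p-1}\le1$, the same is true of the scheme $K_{p,\mu}(x,\cdot)=G_{p-1}(x)M_p(x,\cdot)+(1-G_{p-1}(x))\Phi_p(\mu)$. The regularity condition of \cite{BDD} implies \eqref{K} even without its last term.

Note that $\Var_{p,\mu}(f)^{1/2}$ is a seminorm in $f$, bounded by $\Phi_p(\mu)(f^2)^{1/2}$.

\begin{prop}\label{cov}
Assume \eqref{K}. Let $\|f\|\le1$ and $f^\flat:=K_{p,\eta_{p-1}}(f)^2$. For finitely supported $\mu$,
\begin{align*}
|\Var_{p,\mu}(f)-\Var_{p,\eta_{p-1}}(f)|\le{}&|(\Phi_p(\mu)-\eta_p)(f^2)|+2\kappa|(\Phi_p(\mu)-\eta_p)(f)|\\
&+|(\mu-\eta_{p-1})(f^\flat)|+2\kappa|(\mu-\eta_{p-1})(f^\sharp)|.
\end{align*}
\end{prop}

\begin{proof}
We have $\Var_{p,\mu}(f)=\Phi_p(\mu)(f^2)-\mu(K_{p,\mu}(f)^2)$ and $\|K_{p,\mu}(f)^2-f^\flat\|\le2\|K_{p,\mu}(f)-K_{p,\eta_{p-1}}(f)\|$. Now apply \eqref{K}.
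\end{proof}

\section{Feynman-Kac semigroups}\label{sec-semi}

\subsection{Uniform mixing and drift conditions}\label{sec-drift}

Under the hypotheses of \cite{BDD}, Lemma 3.1 there gives $h_{p,q}\le c$, and $\|\Qb_{p,q}(g)\|\le ce^{-\lambda(q-p)}\|g\|$ when $\eta_q(g)=0$, for some $\lambda>0$. Hence \eqref{U} and \eqref{F} hold.

\begin{proof}[Proof of Corollary \ref{cor-drift}]
It is proved in \cite[Section 4]{Wh} that, under \eqref{drift} and $\eta_0(e^V)<\infty$, there are $c<\infty$ and $\rho<1$ such that, for all $p\le q$ and bounded $f$,
\begin{equation}\label{wh}
\eta_p(e^V)\le c,\qquad h_{p,q}\le c\,e^V,\qquad |\Qb_{p,q}(f)-h_{p,q}\,\eta_q(f)|\le c\rho^{q-p}\|f\|\,e^V .
\end{equation}
The first and third bounds give $\omega_{p,q}\le c\rho^{q-p}$, and hence \eqref{F}.

By Jensen's inequality, $Q_p(e^{V/3})\le\|G_{p-1}\|^{2/3}Q_p(e^V)^{1/3}$. So \eqref{drift} also holds for the function $1+V/3$, which has the same level sets, after halving $\delta$, discarding the low levels and changing $b_d$. The second bound in \eqref{wh} then gives $H_p\le ce^{V/3}$. Thus $\eta_p(H_p^3)$ is bounded, which implies \eqref{U}.
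\end{proof}

\subsection{Contraction estimates in a random environment}

Assume (D1) and (D2) for the rest of Section \ref{sec-semi}. The next lemma uses the coupling argument of \cite{KV,DFMP,DoM}, and estimates close to Proposition \ref{stab} appear in \cite{DMO}. We include proofs because we need them for arbitrary initial laws and in an almost sure form.

\begin{lem}\label{couple}
There is $\rho<1$ such that the following holds almost surely, for all large $m$. Let $Q$ be $T_0\cdots T_{m-1}$ or $T_{-m}\cdots T_{-1}$, and let $d$ be the product of the corresponding $d_j$. For all probability measures $\mu,\mu'$,
\begin{equation}\label{c1}
\Big\|\frac{\mu Q}{\mu Q(1)}-\frac{\mu'Q}{\mu'Q(1)}\Big\|_{\rm tv}\le\rho^m\Big(1+\frac{d^2}{\mu Q(1)\,\mu'Q(1)}\Big).
\end{equation}
Moreover, almost surely, every probability measure $\mu$ satisfies
\begin{equation}\label{c2}
\inf_{m\ge1}\ \mu T_0\cdots T_{m-1}(1)/(d_0\cdots d_{m-1})>0 .
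\end{equation}
\end{lem}

\begin{proof}
By (D1), $A:=\E\log(\|T_0(1)\|/d_0)$ is finite. Choose $\varepsilon$ with $\varepsilon^{1/9}e^{2A}<1$, and take $\mathsf C$ and $\tau$ from (D2). For $\|f\|\le1$, the quantity
\[
\mu Q(f)\,\mu'Q(1)-\mu'Q(f)\,\mu Q(1)
\]
is the integral of $f(x)-f(x')$ against $\mu\otimes\mu'$ transported by the kernels $T_j\otimes T_j$. These kernels preserve antisymmetric functions, and $\nu\otimes\nu$ annihilates such functions. So the integral is unchanged if, for each good block and each $(x,x')\in\mathsf C^2$, we subtract $\tau^2\varphi(x)\varphi(x')\,\nu\otimes\nu$ from $T_j\otimes T_j$. The new kernel is nonnegative and at most $T_j\otimes T_j$. On transitions from $\mathsf C^2$ to $\mathsf C^2$, it is at most $(1-\tau^2)\,T_j\otimes T_j$.

For large $m$, at least $2m/3+1$ of the $m$ blocks are good, so there are at least $m/3$ pairs of consecutive good blocks. For a path in $E^2$, let $a$ count the good blocks that it both starts and ends in $\mathsf C^2$, and let $b$ count the good blocks that it starts outside $\mathsf C^2$. Then $a+2b\ge m/3$, so $a\ge m/9$ or $b\ge m/9$. By the first inequality in (D2), the total mass of the paths weighted by $\varepsilon^{-b}$ is at most $\prod_j\|T_j(1)\|^2$. The integral is therefore bounded in absolute value by
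\[
2(1-\tau^2)^{m/9}\mu Q(1)\,\mu'Q(1)+2\varepsilon^{m/9}\prod_j\|T_j(1)\|^2 .
\]
The ergodic theorem gives $\prod_j\|T_j(1)\|=d\,e^{mA+o(m)}$, and \eqref{c1} follows.

For \eqref{c2}, it suffices to show that $T_j(x,\mathsf D)>0$ for every $x$ when block $j$ is good, since afterwards the path can be kept in $\mathsf D$. Let $\mathsf C_i$ be the set given by (D2) for $\varepsilon=1/i$. As $T_j(1)>0$, every point belongs to $\mathsf C_i$ for all large $i$. Fix $x_0\in\mathsf D$. For large $i$, we have $x,x_0\in\mathsf C_i$ and $T_j(x_0,\mathsf D\cap\mathsf C_i)>0$. The upper bound in (D2) gives $\nu(\mathsf D)>0$, and the lower bound then gives $T_j(x,\mathsf D)>0$.
\end{proof}

\subsection{The limiting semigroup}

\begin{prop}\label{stab}
There is an almost surely unique stationary flow $(\pi_p)$. There are $\rho<1$ and a stationary sequence $U_p\in[1,\infty)$ with $\log U_p=o(|p|)$ such that, almost surely, for $p\le q$ and $\pi_q(f)=0$,
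\begin{equation}\label{s1}
\|\Qt_{p,q}(f)\|\le U_p\rho^{q-p}\|f\|,\qquad \|\hh_{p,q}-\hh_p\|\le U_p\rho^{q-p}.
\end{equation}
Almost surely, for every $\eta_0$, the sequence $c_p:=\eta_0(\hh_{0,p})$ has a limit in $(0,\infty)$.
\end{prop}

\begin{proof}
\emph{The flow.} Fix $x_0\in\mathsf D$. Apply \eqref{c1} on the blocks $-m,\dots,-1$ to $\mu=\delta_{x_0}$ and $\mu'=\Phi_{-(m+1)r,-mr}(\delta_{x_0})$. We have $\mu Q(1)\ge d$ and $\mu'Q(1)\ge\mu'(\mathsf D)d$, where $\mu'(\mathsf D)\ge d_{-m-1}/\|T_{-m-1}(1)\|=e^{o(m)}$. So $\Phi_{-mr,0}(\delta_{x_0})$ converges in total variation to a limit $\pi_0$, and $\Phi_{0,r}(\pi_0)=\pi_0\circ\theta^r$. This defines a flow $(\pi_p)$ that is stationary under $\theta^r$.

By \eqref{c1} and \eqref{c2}, any two flows merge exponentially fast along the times $mr$. If both are stationary under $\theta^r$, their distance at these times is a stationary sequence, so it vanishes. This proves uniqueness. Applied to the flow $(\pi_{p-1}\circ\theta)$, it shows that $\pi_p=\pi_0\circ\theta^p$.

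\emph{Contraction from time $0$.} We have $\prod_{p<mr}\pi_p(G_p)=\pi_0Q_{0,mr}(1)$. Hence \eqref{c2} and the ergodic theorem give $\E\log\pi_0(G_0)>-\infty$. So the variables $\ell_p:=\log(\|G_p\|/\pi_p(G_p))\ge0$ are integrable, and $\ell_p=o(|p|)$. Note that $\|\hh_{p,q}\|\le\exp\sum_{p\le j<q}\ell_j$.

Take $\mu=\delta_x$ and $\mu'=\pi_0$ in \eqref{c1}, multiply by $\hh_{0,mr}(x)$ and use \eqref{c2}. This gives a finite random $C$ such that, for large $m$ and $\pi_{mr}(f)=0$,
\[
\|\Qt_{0,mr}(f)\|\le C\rho^m\big(1+\|\hh_{0,mr}\|\big)\|f\| .
\]
The choice $f=\hh_{mr,(m+1)r}-1$ yields
\[
1+\|\hh_{0,(m+1)r}\|\le\big(1+\|\hh_{0,mr}\|\big)\big(1+\rho^me^{o(m)}\big),
\]
so $\|\hh_{0,mr}\|$ is bounded. Passing to times $q$ that are not multiples of $r$ costs a factor $e^{o(q)}$. After increasing $\rho$, we obtain finite variables $C_p=C_0\circ\theta^p$ with $\|\Qt_{p,q}(f)\|\le C_p\rho^{q-p}\|f\|$ whenever $\pi_q(f)=0$.

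\emph{Subexponential constants.} Choose $R\ge1$ with $\PP(C_0\le R)>0$, and let $t(p)$ be the first $t\ge p$ with $C_t\le R$. Factoring $\Qt_{p,q}$ at time $t(p)$, or using the trivial bound when $q<t(p)$, we may replace $C_p$ by
\[
C_p':=R\,\rho^{-(t(p)-p)}\exp\sum_{p\le j<t(p)}\ell_j .
\]
By the ergodic theorem, $t(p)-p=o(|p|)$ and $\log C_p'=o(|p|)$. Since $\hh_{p,q+1}-\hh_{p,q}=\Qt_{p,q}(\hh_{q,q+1}-1)$, we have $\|\hh_{p,q+1}-\hh_{p,q}\|\le C_p'e^{\ell_q}\rho^{q-p}$. So \eqref{s1} holds with $\sqrt\rho$ in place of $\rho$ and with $U_p:=C_p'\sum_{j\ge p}e^{\ell_j}\rho^{(j-p)/2}$.

\emph{The constants $c_p$.} They converge by \eqref{s1}. By \eqref{c1} and \eqref{c2}, $\|\eta_{mr}-\pi_{mr}\|_{\rm tv}$ decays exponentially. The positive ratios $c_{(m+1)r}/c_{mr}=\eta_{mr}(\hh_{mr,(m+1)r})$ therefore tend to $1$ exponentially fast, and the limit is positive.
\end{proof}

Fix $Y$ and $\eta_0$, and let $C$ denote constants that depend only on them. We have
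\[
\Qb_{p,q}=(c_p/c_q)\,\Qt_{p,q},\qquad \eta_p=\eta_0\Qt_{0,p}/c_p,\qquad \|\HH_p\|\le3U_p,
\]
and $c_p$ converges at rate $\rho^p$. Hence \eqref{s1} gives, for $0\le p\le q\le n$ and $\eta_q(f)=0$,
\begin{gather}
\|\eta_p-\pi_p\|_{\rm tv}\le C\rho^p,\qquad H_p\le C\HH_p,\qquad \|\Qb_{p,q}(f)\|\le CU_p\rho^{q-p}\|f\|,\label{s2}\\
|\eta_p(h_p^2)-\pi_p(\hh_p^2)|\le CU_p^2(\rho^p+\rho^{n-p}).\label{s3}
\end{gather}

\begin{proof}[Proof of Theorem \ref{env} (a) and (c)]
(a) By \eqref{s2},
\[
\eta_p(H_p^2\one_{H_p>L})\le C\pi_p(\HH_p^2\one_{\HH_p>L/C})+CU_p^2\rho^p .
\]
The last term is summable in $p$, so \eqref{U} follows from the ergodic theorem. Since $\max_{p\le n}U_p=e^{o(n)}$, \eqref{s2} also shows that $\omega_{p,q}\to0$ uniformly over $q-p\ge\varepsilon n$, for each $\varepsilon>0$. This gives \eqref{F}.

By \eqref{s3} and the ergodic theorem, the indices $p\le(1-\varepsilon)n$ contribute $(1-\varepsilon)\sigma^2+o(1)$ to $v_n/n$. By \eqref{s2}, the other indices contribute at most $C\varepsilon\,\E\,\pi_0(\HH_0^2)+o(1)$. So $v_n/n\to\sigma^2$, and Theorem \ref{main} applies.

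(c) The laws of $X_p$ given $(Y_j)_{j<p}$ form a stationary flow, so they are the $\pi_p$. Given the past, $Y_m$ thus has density $y\mapsto\pi_m(g(\cdot,y))$. Now
\[
\hh_{0,m+1}(x)=\Qt_{0,m}\big(g(\cdot,Y_m)\big)(x)\big/\pi_m\big(g(\cdot,Y_m)\big),
\]
and integrating this against the density of $Y_m$ gives $\hh_{0,m}(x)$. So $\hh_{0,m}(x)$ is a nonnegative martingale in $m$ under the law $\PP(dY)\,\pi_0(dx)$. Its limit $\hh_0$ has mean one because the convergence is uniform in $x$. The martingale is therefore closed by $\hh_0$, and Doob's inequality gives $\E\,\pi_0(\HH_0^2)\le4\,\E\,\pi_0(\hh_0^2)$. The last assertion follows from (a) and (b).
\end{proof}

\section{Fluctuation analysis}\label{sec-fluct}

In Sections \ref{sec-mom} to \ref{sec-clt} we assume the hypotheses of Theorem \ref{main}. Since $n/N$ is bounded, \eqref{U} provides a constant $B$ such that $N^{-1}\sum_p\eta_p(H_p^2)\le B$ for all large $n$. It also gives
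\[
\epsilon(L):=\limsup_{n\to\infty}\frac1N\sum_p\eta_p(H_p^2\one_{H_p>L})\xrightarrow[L\to\infty]{}0 .
\]

\subsection{Ancestral lines and moment bounds}\label{sec-mom}

Let $\QQ_p$ be the probability measure on $E^{p+1}$ with density $\prod_{j<p}\overline G_j(x_j)$ with respect to the law of $(X_0,\dots,X_p)$. Its last marginal is $\eta_p$. A function on $E$ integrated against a measure on $E^{p+1}$ is evaluated at $x_p$, and a function on $E^{p+1}$ is also regarded as a function of longer paths. For such a function $F$ and $q\ge p$, we have $\QQ_q(F)=\QQ_p(Fh_{p,q})$. Define
\[
\mathbf Q_p(F)(x_0,\dots,x_{p-1}):=\overline G_{p-1}(x_{p-1})\int M_p(x_{p-1},dy)\,F(x_0,\dots,x_{p-1},y).
\]

A general mean field scheme comes with no genealogy, so we add one. Let $w_j$ be the density of $G_{p-1}(\xi^j_{p-1})M_p(\xi_{p-1}^j,\cdot)$ with respect to the sum of these $N$ measures. It has a jointly measurable version because $\mathcal E$ is countably generated. Once the $\xi_p^i$ are drawn, particle $i$ chooses parent $j$ with probability $w_j(\xi_p^i)$, independently over $i$. These choices do not affect the evolution of the positions.

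Let $\zeta_p^i\in E^{p+1}$ be the resulting ancestral line of $\xi_p^i$. Write $\E_p$ for the conditional expectation given all positions and parents up to time $p$, and $\E_{-1}=\E$. Set
\[
\Gamma_p:=\frac{Z_p}N\sum_i\delta_{\zeta_p^i},\qquad \Lambda_p:=\Gamma_{p-1}\mathbf Q_p,\qquad \Lambda_0:=\eta_0,\qquad D_p:=\Gamma_p-\Lambda_p .
\]
Both $\Gamma_p$ and $\Lambda_p$ have mass $Z_p$, which is known at time $p-1$. Given the past, the lines $\zeta_p^i$ are independent. The average of their laws is $\Lambda_p/Z_p$, because $\mu K_{p,\mu}=\Phi_p(\mu)$. Therefore
\begin{equation}\label{m1}
\E_{p-1}\Gamma_p(F)=\Lambda_p(F),\qquad \E\,\Gamma_p(F)=\QQ_p(F),\qquad \E_{p-1}D_p(F)^2\le\frac{Z_p}N\Lambda_p(F^2),
\end{equation}
and, for $F,F'\ge0$,
\begin{equation}\label{m2}
\E_{p-1}\big[\Gamma_p(F)\Gamma_p(F')\big]\le\Lambda_p(F)\Lambda_p(F')+\frac{Z_p}N\Lambda_p(FF').
\end{equation}

For a level $k>0$, put
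\[
S_p:=\frac1N\sum_{0\le j\le p}H_j(x_j),\qquad I_p:=\one_{S_p\le k},\qquad S_{-1}:=0,\qquad I_{-1}:=1 .
\]
The next lemma is a pathwise form of the second moment formulae of \cite{CDG,ALV}.

\begin{lem}\label{two}
For $F\ge0$, we have $\E[Z_p\Lambda_p(F)]\le\QQ_p(Fe^{S_{p-1}})$. Consequently, for any function $\phi$ on $E$,
\begin{equation}\label{m3}
\E\,D_p(\phi I_p)^2\le e^k\,\eta_p(\phi^2)/N .
\end{equation}
\end{lem}

\begin{proof}
We prove by induction on $p$ that, for all $F\ge0$ and all $q\in[p,n]$,
\begin{equation}\label{ind}
\E[\Lambda_p(F)\Lambda_p(h_{p,q})]\le\QQ_p(Fe^{S_{p-1}}).
\end{equation}
The case $q=p$ is the first assertion. For $p=0$, \eqref{ind} holds because $\eta_0(h_{0,q})=1$. Assume it at time $p$. Apply \eqref{m2} with $F'=h_{p,q}\le H_p$, and bound the two resulting terms by \eqref{ind}, used with $q$ and with $p$ respectively. This gives
\[
\E[\Gamma_p(F)\Gamma_p(h_{p,q})]\le\QQ_p\big(Fe^{S_{p-1}}(1+H_p/N)\big)\le\QQ_p(Fe^{S_p}).
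\]
For $q\ge p+1$, we have $\Gamma_p(h_{p,q})=\Lambda_{p+1}(h_{p+1,q})$. Taking $F$ of the form $\mathbf Q_{p+1}(F')$ thus gives \eqref{ind} at time $p+1$. Finally, \eqref{m3} follows from \eqref{m1}, since $I_pe^{S_{p-1}}\le e^k$.
\end{proof}

When the $H_p$ are uniformly bounded, as in \cite{BDD}, we can bound $S_p$ by a constant, take $I_p=1$ and work with the positions alone. No assumption on $\mathcal E$ is then needed.

\subsection{Two laws of large numbers}

We use the following truncation twice. If $\eta_q(g)=0$ and $|g|\le H_q$, then $g':=g\one_{H_q\le L}-\eta_q(g\one_{H_q\le L})$ satisfies
\begin{equation}\label{trunc}
\eta_q(g')=0,\qquad\|g'\|\le2L,\qquad\eta_q(|g-g'|)\le2\eta_q(H_q^2)/L .
\end{equation}

\begin{lem}\label{cons}
Let $g_0,\dots,g_n$ be deterministic functions on $E$, possibly depending on $n$, with $\eta_q(g_q)=0$ and $|g_q|\le H_q$. Then
\[
\frac1n\sum_q\E|\Lambda_q(g_q)|\le\frac1n\sum_q\E|\Gamma_q(g_q)|\xrightarrow[n\to\infty]{}0 .
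\]
\end{lem}

\begin{proof}
The inequality is Jensen's. By \eqref{trunc}, \eqref{m1} and \eqref{U}, it suffices to prove the limit when $\|g_q\|\le1$. Fix $k$ and $j<q$, and put $\phi_p:=\Qb_{p,q}(g_q)$, so that $|\phi_p|\le h_{p,q}\le H_p$. Since $\Gamma_{p-1}(\phi_{p-1}I_{p-1})=\Lambda_p(\phi_pI_{p-1})$, we have
\[
\Gamma_q(g_qI_q)=\Gamma_j(\phi_jI_j)+\sum_{j<p\le q}D_p(\phi_pI_p)-\sum_{j<p\le q}\Lambda_p\big(\phi_p(I_{p-1}-I_p)\big).
\]
The first term has $L^1$ norm at most $\omega_{j,q}$. The second is a sum of martingale differences, to which \eqref{m3} applies. The third has $L^1$ norm at most $\sum_{j<p\le q}\QQ_q(I_{p-1}-I_p)\le\QQ_q(S_q>k)$. We also have $\E|\Gamma_q(g_q(1-I_q))|\le\QQ_q(S_q>k)$, and Markov's inequality gives
\[
\QQ_q(S_q>k)\le\frac1{kN}\sum_{p\le q}\eta_p(H_ph_{p,q})\le\frac Bk .
\]
Hence
\[
\E|\Gamma_q(g_q)|\le\omega_{j,q}+\frac{2B}k+\Big(\frac{e^k}N\sum_{j<p\le q}\eta_p(H_p^2)\Big)^{1/2}.
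\]
Let $m=\lceil\varepsilon n\rceil$. For $q\ge m$, average this bound over $q-m\le j<q$. For $q<m$, use $\E|\Gamma_q(g_q)|\le1$. Summing over $q$ and applying the Cauchy--Schwarz inequality, we get
\[
\frac1n\sum_q\E|\Gamma_q(g_q)|\le\frac mn+\frac1{nm}\sum_{j<q\le n}\omega_{j,q}+\frac{2B}k+\Big(\frac{e^kBm}n\Big)^{1/2}.
\]
Let $n\to\infty$, using \eqref{F}. Then let $\varepsilon\to0$, and finally $k\to\infty$.
\end{proof}

\begin{lem}\label{lln}
We have $\QQ_n(S_n>B+1)\to0$.
\end{lem}

\begin{proof}
Let $\psi_p:=H_p\wedge L$ and $S':=N^{-1}\sum_p\psi_p(x_p)$. The law of $x_p$ under $\QQ_n$ is $h_p\eta_p$. So $\QQ_n(S')\le B$ and $\limsup_n\QQ_n(S_n-S')\le\epsilon(L)$. It remains to show that, for fixed $L$, the variance of $S'$ under $\QQ_n$ tends to zero.

For $p<q$, the covariance of $\psi_p(x_p)$ and $\psi_q(x_q)$ equals $\eta_p(\psi_p\Qb_{p,q}(g_q))$, where $g_q:=h_q(\psi_q-\eta_q(h_q\psi_q))$. We have $\eta_q(g_q)=0$ and $|g_q|\le LH_q$. By \eqref{trunc} at a level $L'$, the covariance is at most $2L^2(L'\omega_{p,q}+\eta_q(H_q^2)/L')$. Thus the variance of $S'$ is at most
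\[
\frac{(n+1)L^2}{N^2}+\frac{4L^2L'}{N^2}\sum_{p<q\le n}\omega_{p,q}+\frac{4L^2B}{L'}\,\frac nN .
\]
Let $n\to\infty$, and then $L'\to\infty$.
\end{proof}

\subsection{Expansion of the martingale}

From now on, $k=B+1$. Put $R_p:=\Gamma_p(h_p)$ and $R_{-1}:=1$. Since $\Lambda_p(h_p)=R_{p-1}$, this is a positive martingale, and $R_n=Z_n$. We have
\[
R_{p-1}-Z_p=\Lambda_p(h_p-1),\qquad R_p-Z_p=\Gamma_p(h_p-1).
\]
It follows that, for $\|g\|\le1$,
\begin{equation}\label{weight}
\begin{aligned}
R_{p-1}\big|(\Phi_p(\eta^N_{p-1})-\eta_p)(g)\big|&\le|\Lambda_p(g-\eta_p(g))|+2|\Lambda_p(h_p-1)|,\\
R_p\big|(\eta_p^N-\eta_p)(g)\big|&\le|\Gamma_p(g-\eta_p(g))|+2|\Gamma_p(h_p-1)| .
\end{aligned}
\end{equation}
Define the truncated martingale by
\[
e_p:=D_p(h_pI_p),\qquad \Rh_p:=1+\sum_{0\le j\le p}e_j .
\]
It is square integrable by \eqref{m3}. For $L\ge1$, put
\[
f_p:=h_p\wedge L,\qquad u_p:=\big(\eta_p^N-\Phi_p(\eta_{p-1}^N)\big)(f_p)=D_p(f_p)/Z_p .
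\]
Given the past, $u_p$ is a sum of $N$ independent centered variables bounded by $L/N$. Hence
\begin{equation}\label{u}
\E_{p-1}u_p^2=\frac1N\Var_{p,\eta^N_{p-1}}(f_p)\le\frac{L^2}N,\qquad\E_{p-1}u_p^4\le\frac{3L^4}{N^2}.
\end{equation}

\begin{prop}\label{expand}
We have $\Rh_p\ge0$ and $\max_p|R_p-\Rh_p|=o_P(1)$. For each fixed $L$,
\begin{gather}
\sum_p\E_{p-1}\big(e_p-\Rh_{p-1}u_p\big)^2\le4\Theta_n(L)+o_P(1),\label{e1}\\
\sum_pR_{p-1}\Big|\E_{p-1}u_p^2-\frac1N\Var_{p,\eta_{p-1}}(f_p)\Big|=o_P(1),\label{e2}
\end{gather}
where $\Theta_n(L)\ge0$ satisfies $\limsup_n\E\,\Theta_n(L)\le e^k\epsilon(L)$.
\end{prop}

\begin{proof}
Let $A_p:=\sum_{0\le j\le p}\Lambda_j(h_j(I_{j-1}-I_j))\ge0$. By telescoping,
\[
\Rh_p=\Gamma_p(h_pI_p)+A_p\ge0,\qquad R_p-\Rh_p=\Gamma_p(h_p(1-I_p))-A_p .
\]
At $p=n$, the two terms in the last expression both have mean $\QQ_n(S_n>k)$, which tends to zero by Lemma \ref{lln}. Doob's inequality for the martingale $R-\Rh$ gives $\max_p|R_p-\Rh_p|=o_P(1)$. Moreover, $\Lambda_p(h_p(1-I_p))\le\E_{p-1}\Gamma_n(1-I_n)$, so Doob's inequality also gives
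\begin{equation}\label{bad}
\max_p\Lambda_p(h_p(1-I_p))=o_P(1).
\end{equation}

To prove \eqref{e1}, write
\[
e_p-\Rh_{p-1}u_p=D_p((h_p-f_p)I_p)-D_p(f_p(1-I_p))+(Z_p-R_{p-1})u_p+(R_{p-1}-\Rh_{p-1})u_p .
\]
We bound the sum over $p$ of the conditional second moments of each of the four terms.

For the first term, we call this sum $\Theta_n(L)$. The bound on its mean follows from \eqref{m3}.

For the second, \eqref{m1} and $f_p^2\le Lh_p$ give the bound
\[
L\Big(\frac1N\sum_pZ_p\Big)\max_p\Lambda_p(h_p(1-I_p)).
\]
This is $o_P(1)$, by \eqref{bad} and $\E Z_p=1$.

For the third, \eqref{m1} and $f_p^2\le L^2\min(1,h_p)$ give $\E_{p-1}u_p^2\le N^{-1}L^2\min(1,R_{p-1}/Z_p)$. We have $(z-y)^2\min(1,y/z)\le y|z-y|$ for $y,z>0$. So the sum is at most
\[
L^2\Big(\max_pR_{p-1}\Big)\frac1N\sum_p|\Lambda_p(h_p-1)| .
\]
The maximum is bounded in probability by Doob's inequality, and the last factor is $o_P(1)$ by Lemma \ref{cons}.

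For the fourth, \eqref{u} gives the bound $L^2(n+1)N^{-1}\max_p|R_p-\Rh_p|^2=o_P(1)$. This proves \eqref{e1}.

For \eqref{e2}, the term $p=0$ vanishes. For $p\ge1$, use \eqref{u} and apply Proposition \ref{cov} to $f_p/L$ with $\mu=\eta^N_{p-1}$. This leaves four terms of the form appearing in \eqref{weight}, with deterministic bounded test functions. Lemma \ref{cons} then gives \eqref{e2}.
\end{proof}

\subsection{Central limit theorem}\label{sec-clt}

We use the following facts \cite[Theorem 2.23 and Corollary 3.1]{HH}. Let $(\Delta_p)$ be an array of square integrable martingale differences such that $\sum_p\E_{p-1}\Delta_p^2$ is bounded in probability and
\begin{equation}\label{lind}
\sum_p\E_{p-1}\big(\Delta_p^2\one_{|\Delta_p|>\varepsilon}\big)=o_P(1)\quad\text{for every }\varepsilon>0 .
\end{equation}
Then $\max_p|\Delta_p|=o_P(1)$ and $\sum_p(\Delta_p^2-\E_{p-1}\Delta_p^2)=o_P(1)$. If in addition $\sum_p\E_{p-1}\Delta_p^2\to s^2$ in probability, then $\sum_p\Delta_p$ converges in law to $\mathcal N(0,s^2)$.

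\begin{proof}[Proof of Theorem \ref{main}]
Fix $a\in(0,1)$. Let $J_p$ be the indicator of the event that $\Rh_j\ge a$ for all $j<p$. Put $\Delta_p:=e_p/\Rh_{p-1}$ if $J_p=1$, and $\Delta_p:=0$ otherwise. These are square integrable martingale differences. By \eqref{e1},
\begin{equation}\label{close}
\sum_p\E_{p-1}(\Delta_p-J_pu_p)^2\le4a^{-2}\Theta_n(L)+o_P(1).
\end{equation}
With probability tending to one, $J_p\le2R_{p-1}/a$ for all $p$. So \eqref{e2} gives
\[
\sum_pJ_p\,\E_{p-1}u_p^2=\frac1N\sum_pJ_p\Var_{p,\eta_{p-1}}(f_p)+o_P(1).
\]
Replacing $f_p$ by $h_p$ changes the square root of the last sum, including its factor $1/N$, by at most $\epsilon(L)^{1/2}+o(1)$. We combine this with \eqref{close} through the triangle inequality, and let $L\to\infty$. The result is
\begin{equation}\label{qv}
\sum_p\E_{p-1}\Delta_p^2=\frac1N\sum_pJ_p\Var_{p,\eta_{p-1}}(h_p)+o_P(1)\le B+o_P(1).
\end{equation}
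Next, we have
\[
\Delta_p^2\one_{|\Delta_p|>\varepsilon}\le4(\Delta_p-J_pu_p)^2+16u_p^4/\varepsilon^2 .
\]
Hence \eqref{lind} follows from \eqref{close} and \eqref{u}, again by letting $L\to\infty$.

We now remove the stopping. With probability tending to one, $\max_p|\Delta_p|\le1/2$ and $\sum_p\Delta_p^2\le B+1$, and then
\[
\log\prod_p(1+\Delta_p)\ge\sum_p\Delta_p-B-1 .
\]
On the event $\{\min_p\Rh_p<a\}$, this product is smaller than $a$. Stop the martingale $\sum_p\Delta_p$ just before its predictable variation exceeds $B+1$, and apply Chebyshev's inequality and \eqref{qv}. For small $a$, we get
\[
\limsup_{n\to\infty}\PP\big(\min_p\Rh_p<a\big)\le\frac{B+1}{(\log(1/a)-B-1)^2}.
\]
By a diagonal argument, we can let $a=a_n$ tend to zero so slowly that \eqref{lind} and \eqref{qv} remain true and $\PP(J_n=1)\to1$. Then $\sum_p\E_{p-1}\Delta_p^2=v_n/N+o_P(1)$, which tends to $s^2$. With probability tending to one,
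\[
\log\Rh_n=\sum_p\log(1+\Delta_p)=\sum_p\Delta_p-\frac12\sum_p\Delta_p^2+o_P(1).
\]
The right side converges in law to $\mathcal N(-s^2/2,s^2)$. Since $Z_n=R_n=\Rh_n+o_P(1)$, the theorem follows.
\end{proof}

\subsection{The case of infinite variance}

\begin{proof}[Proof of Theorem \ref{env} (b)]
We work conditionally on $Y$. The martingale $R$ and the relations \eqref{m1} and \eqref{weight} do not require \eqref{U}. Following Kakutani's method, put
\[
\chi_p:=1-\E_{p-1}\sqrt{R_p/R_{p-1}}\in[0,1).
\]
Then $\sqrt{R_p}/\prod_{j\le p}(1-\chi_j)$ is a martingale of mean one, so
\begin{equation}\label{hell}
\E\Big[\sqrt{Z_n}\,\exp\sum_p\chi_p\Big]\le1 .
\end{equation}

The variables $U_p':=\sum_{-\infty<j\le p}U_j\rho^{p-j}$ are finite and stationary. Fix $L$, and let $\mathcal T$ be the set of $p\in[n/4,n/2]$ with $U_p'\le L$. If $\eta_p(f)=0$, then $\Lambda_p(f)=\sum_{0\le j<p}D_j(\Qb_{j,p}(f))$. By \eqref{m1}, $\E|D_j(\phi)|\le\|\phi\|/\sqrt N$. So \eqref{s2} gives
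\[
\E|\Lambda_p(f)|\le CL\|f\|/\sqrt N,\qquad\|h_p\|\le CL\qquad(p\in\mathcal T).
\]
Write $\mu_p:=\Phi_p(\eta^N_{p-1})$, fix $a\in(0,1)$, and let $\Omega_a:=\{\min_pR_p\ge a\}$. By \eqref{weight} and Markov's inequality, on $\Omega_a$ all but $o_P(n)$ of the indices $p\in\mathcal T$ satisfy
\[
|\mu_p(h_p)-1|+|\mu_p(h_p^2)-\eta_p(h_p^2)|\le N^{-1/4}.
\]
For such an index, $R_p/R_{p-1}$ is conditionally the average of $N$ independent copies of the bounded variable $h_p(\xi)/\mu_p(h_p)$, where $\xi$ has law $\mu_p$. Use the inequality $\sqrt{1+x}\le1+x/2-x^2/8+x^3/16$, valid for $x\ge-1$, together with \eqref{s3}. Uniformly over these indices, we get
\[
\chi_p\ge\frac1{8N}\Big(\frac{\mu_p(h_p^2)}{\mu_p(h_p)^2}-1\Big)-O(N^{-2})=\frac{\pi_p(\hh_p^2)-1+o(1)}{8N}.
\]
The quantities $\pi_p(\hh_p^2)$ are bounded on $\mathcal T$. By the ergodic theorem, on $\Omega_a$,
\[
\sum_p\chi_p\ge\frac\alpha{32}\,\E\big[(\pi_0(\hh_0^2)-1)\one_{U_0'\le L}\big]-o_P(1),
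\]
where this last expectation is over the environment. It tends to $\sigma^2=\infty$ as $L\to\infty$. So \eqref{hell} shows that $Z_n\one_{\Omega_a}\to0$ in probability. By optional stopping, $\E[Z_n\one_{\Omega_a^c}]\le a$. Since $a$ is arbitrary, $Z_n\to0$ in probability.
\end{proof}

\section{Two counterexamples}\label{sec-counter}

Both examples use the multinomial scheme with $N=n$.

\subsection{The maximal function is needed}

\begin{prop}\label{counter}
There is a model satisfying (D1) and (D2) such that, for almost every $Y$, we have $v_n/n\to\sigma^2\in(0,\infty)$, condition \eqref{F} holds, and condition \eqref{U} holds with $h_p$ in place of $H_p$, but $Z_n\to0$ in probability.
\end{prop}

\begin{proof}
Let $E=[0,1]^2$ and let $\eta_0$ be uniform. The kernel $M$ sends $(u,u')$ to $(u',u'')$, where $u''$ is a fresh uniform variable. For $t\in(0,1]$, put
\[
a_t(u):=1+t^{-3/2}\one_{u\le t^2},\qquad b_t(u,u'):=1+t^{-5/2}\one_{u\le t^2,\ u'\le t^{3/2}} .
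\]
Time is divided into pairs, each carrying a parameter $t$. The potential is $a_t(u')$ at the first time of a pair, and $b_t(u,u')/a_t(u)$ at the second. Along a path, the product of these two potentials is $b_t$ evaluated at two fresh uniform variables, and it has mean $1+t$.

The pairs are grouped into stretches. The numbers $\ell$ of pairs in the stretches are independent, with $\PP(\ell\ge x)=x^{-21/20}$ for integers $x\ge1$. Throughout a stretch, $t=\ell^{-9/10}$. Let $Y_p$ record the length of the current stretch and the position of $p$ in it, and take the stationary version. This is an irreducible positive recurrent Markov chain of period two, so $\theta^3$ is ergodic.

The potentials lie between $t^{3/2}/2$ and $2t^{-5/2}$, the variable $\log t$ is integrable under the stationary law, and $M^3(x,\cdot)$ is uniform. So (D1) and (D2) hold with $r=3$ and $\mathsf C=\mathsf D=E$, a block being good when it meets only stretches shorter than a large constant. The model can be read as a misspecified hidden Markov model: choose a reference measure on the observations that gives $g(x,\cdot)$ mass at most $1/2$, and assign the remaining mass to a symbol that is never observed. Condition \eqref{F} follows from \eqref{s2}.

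Consider a pair $(p,p+1)$ contained in $[0,n)$. Then
\[
h_p(u,u')=\frac{1+t^{-1}\one_{u'\le t^2}}{1+t},\qquad h_{p+1}=\frac{1+t^{1/2}}{1+t}\,\frac{b_t}{a_t},
\]
and $\eta_{p+1}$ has density $a_t(u)/(1+t^{1/2})$. It follows that $\eta_p(h_p^2)=2/(1+t)$ and $\eta_{p+1}(h_{p+1}^2)\le8$. If the horizon cuts a pair, the last term satisfies $\eta_{n-1}(h_{n-1}^2)\le4/t\le4\ell$. This is $o(n)$ almost surely, because $\E\,\ell<\infty$. The ergodic theorem now gives $v_n/n\to\sigma^2\in(0,7]$, and gives \eqref{U} with $h_p$ in place of $H_p$.

By the Borel--Cantelli lemma, for all large $n$ the interval $[0,n)$ contains a whole stretch with $\ell\ge n^{0.94}$. Consider a pair in this stretch. Its factor in the particle estimate is
\[
\eta_p^N(G_p)\,\eta^N_{p+1}(G_{p+1})=\eta_p^N(G_p)\,\eta_{p+1}^N(1/a_t)+\text{remainder}.
\]
Given the past, the whole factor has mean $1+t$ and the first term has mean $1$. The remainder vanishes unless one of the $N$ fresh variables at time $p$ is at most $t^2$ and one of those at time $p+1$ is at most $t^{3/2}$. The probability that this happens somewhere in the stretch is at most
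\[
\ell N^2t^{7/2}=n^2\ell^{-2.15}\le n^{-0.02}.
\]
Outside this event, $Z_n$ equals the nonnegative variable obtained by deleting these remainders. That variable has mean $(1+t)^{-\ell}\le\exp(-\ell^{1/10}/2)$, which tends to zero.
\end{proof}

\subsection{Loss of memory is needed}

Let $E=\{0,1\}\times[0,1]$. The first coordinate of the chain is a fair coin that never changes, and the second is drawn uniformly at each step. Let $G(0,u)=1$ and $G(1,u)=\phi(u)$, where $\phi$ is bounded away from $0$ and $\infty$, with mean $1$ and variance $w>0$. Then $h_{p,q}=G$ for $q>p$. So \eqref{U} holds and $v_n/N=w/2$.

For the multinomial scheme, \eqref{m2} becomes an equality when its first term is multiplied by $1-1/N$. The induction of Lemma \ref{two} then gives
\[
\E Z_n^2=\QQ_n\Big(\prod_{p<n}\Big(1+\frac{G(x_p)-1}N\Big)\Big)=\frac{1+(1+w/n)^n}2\longrightarrow\frac{1+e^w}2>e^{w/2}.
\]
Since $G$ is bounded above and below, $\E_{p-1}(R_p/R_{p-1})^3\le1+c/N$. Hence $\E Z_n^3$ is bounded, and $Z_n^2$ is uniformly integrable. If \eqref{limit} held with $s^2=w/2$, then $\E Z_n^2$ would tend to $e^{w/2}$. So \eqref{limit} fails.

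\end{document}
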